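\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Var}{Var}
\title{Minimum Extension Degrees for Reed--Solomon Codes\\
beyond the Quadratic Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_q(n,k,d)$ be the least extension degree of an $(n,k)$
Reed--Solomon code in which any $d$ helpers can linearly repair any
other coordinate at the cut-set bound. Li showed that a
coprime-product formula for $L_q$ stops being exact at
$n=(1+o(1))d^2$, and left the minimum at greater lengths open.
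We prove that $\log L_q=(2+o(1))d\sqrt n\log d$ for
$d^2\le n\le9d^2$, uniformly in $q$ and $k$. For $9d^2\le n\le8d^3$
we determine $\log L_q$ within a factor $1.21$, and asymptotically
when $n/d^2\to\infty$. The main tool is a Johnson-type bound for
arbitrary $d$-cover-free families on fewer than $4d^2$ points.
We also prove an exact arithmetic formula for $L_q$ at every length,
provided that $d\ge6$, $k\le d-2$ and $q\ge n/d$. For smaller $q$
it holds within a factor $\lceil\log_q(n/d)\rceil$. It is the formula
conjectured by Fang, Qiu, Xia, and Fu, with integers attached to
pairs of coordinates instead of single coordinates.
\end{abstract}

\section{Introduction}

\subsection{Repair of Reed--Solomon Codes at the Cut-Set Bound}

Suppose that the symbols of an $(n,k)$ Reed--Solomon (RS) code over
$\F_{q^\ell}$ are stored on separate nodes. Rebuilding one symbol from
$d$ others requires a download of at least $d\ell/s$ symbols of
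$\F_q$, where $s=d-k+1$~\cite{DGW}. Using the dual-code description
of repair due to Guruswami and Wootters~\cite{GW}, Tamo, Ye, and
Barg~\cite{TYB} showed that RS codes can meet this cut-set bound, but
only for very large $\ell$. For $3\le k<d<n$, let $L_q(n,k,d)$ be the
least $\ell$ for which some RS code meets it by $\F_q$-linear repair,
whichever node fails and whichever $d$ nodes help.

\subsection{Previous Results and the Extension-Degree Problem}

Call positive integers $(a_1,\ldots,a_n)$ a \emph{$(d,s)$-feasible
tuple} if the least common multiple of any $d$ entries grows by a
factor of at least $s$ when any further entry is included. Let
$\Delta_s(n,d)$ be the least value of $\lcm(a_1,\ldots,a_n)$ over such
tuples, and let $Q_s(n)$ be the least product of $n$ pairwise coprime
integers, each at least $s$. Li~\cite{Li} and Fang, Qiu, Xia, and
Fu~\cite{FQXF} proved that
\begin{equation}\label{eq:known}
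 L_q(n,k,d)\le s\Delta_s(n,d)\le sQ_s(n).
\end{equation}
The latter authors obtained equality throughout when
$4(n+1)\le d(d+2)$. They showed by an affine-plane construction that
the second inequality can be strict, and conjectured that the first is
always an equality. The main theorem of~\cite{Li} states that, for
fixed $\eps>0$ and large $d$, both are equalities if
$n\le(1-\eps)d^2$, while $L_q<sQ_s(n)$ if $n\ge(1+\eps)d^2$.

Beyond this transition, \cite{Li} gives upper bounds from polynomial
graphs, and \cite{FQXF} proves
$\log L_q=\Theta_{k,d}(\log n\log\log n)$ for fixed $k,d$. Neither
determines $L_q$, or the leading term of $\log L_q$, in that region.

\subsection{Related Work on Cover-Free Families}

A family of sets is \emph{$d$-cover-free} if no member lies in the
union of at most $d$ others. Such a family on $m$ points gives a
feasible tuple with $m$ prime factors in total. Erd\H{o}s, Frankl,
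and F\"uredi~\cite{EFF} conjectured that the members can outnumber the
points only if $m\ge(d+1)^2$. Huang and Liu~\cite{HL} proved this
asymptotically, and Hu and Zhang~\cite{HZ} proved it exactly. The
lower bound in~\cite{Li} rests on an inequality from~\cite{HZ}.
These results locate the threshold. We need to bound the number of
members above it, where the standard examples are those of Kautz and
Singleton~\cite{KS}.

\subsection{Our Results}

Put $\Phi(0)=0$ and, for $\nu>0$,
\begin{equation}\label{eq:Phi}
 \Phi(\nu)=\min\Bigl\{\nu,\ \sqrt\nu,\
            \frac{8}{1+\sqrt{1+16/\nu}}\Bigr\}.
\end{equation}
The three terms are the minimum on $(0,1]$, $[1,9]$ and $[9,\infty)$,
respectively. The function $\Phi$ is increasing and $1$-Lipschitz, and
tends to $4$. Table~\ref{tab:ranges} summarizes the ranges.

\begin{table}[ht]
\centering\small
\caption{The minimum extension degree. The first four rows are for
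large $d$ and are uniform in $q$ and $k$. The last assumes $d\ge6$,
$s\ge3$ and $q\ge n/d$.}
\label{tab:ranges}
\begin{tabular}{lll}
\toprule
Length & Conclusion & Source\\
\midrule
$n\le(1-\eps)d^2$ & $L_q=sQ_s(n)$ & \cite{Li}\\
$d^2\le n\le9d^2$ & $\log L_q=(2+o(1))d\sqrt n\log d$
 & Theorem~\ref{thm:growth}\\
$9d^2\le n\le8d^3$ & $\log L_q$ within a factor $1.21$
 & Theorem~\ref{thm:growth}\\
$n/d^2\to\infty$, $n\le8d^3$ & $\log L_q=(8+o(1))d^2\log d$
 & Theorem~\ref{thm:growth}\\
every $n$ & $L_q=s\Gamma_s(n,d)$ & Theorem~\ref{thm:exact}\\
\bottomrule
\end{tabular}
\end{table}

\begin{enumerate}
\item \emph{Growth beyond the transition.} For all $n\ge d^2$,
\[
 \log L_q(n,k,d)\ge\bigl(2\Phi(n/d^2)-o(1)\bigr)d^2\log d .
\]
This is sharp in the second and fourth rows of the table, where the
conjecture of~\cite{FQXF} therefore holds to first order in the
exponent. In particular, for $d^2\le n\le9d^2$ the strict inequality
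of~\cite{Li} becomes $L_q=(sQ_s(n))^{d/\sqrt n+o(1)}$.

\item \emph{A bound for cover-free families.} A $d$-cover-free family
with $\nu d^2$ members needs $(\Phi(\nu)-o(1))d^2$ points
(Theorem~\ref{thm:cff}). Thus the Kautz--Singleton families are
asymptotically optimal on $cd^2$ points for every $1\le c\le3$.

\item \emph{An exact formula at every length.} We define
$\Gamma_s(n,d)$ like $\Delta_s(n,d)$, with an integer for each pair of
coordinates. It determines $L_q$, and the same objects describe all
degrees at which a code exists. Tuples do not describe all these
degrees (Proposition~\ref{prop:example}).
\end{enumerate}

When $q$ is prime, the statements about $L_q$ also hold for nonlinear
repair, by \cite[Sec.~VII]{Li}. We do not decide whether
$\Gamma_s=\Delta_s$, so the exact conjecture of~\cite{FQXF} remains
open.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} lists definitions and quoted results.
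Sections~\ref{sec:exist} and~\ref{sec:exact} prove the two halves of
the exact formula. Section~\ref{sec:cff}, which is purely
combinatorial, treats cover-free families. Section~\ref{sec:growth}
deduces the growth of $L_q$, and Section~\ref{sec:end} records what is
left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Repair and Cross-Ratio Fields}

Throughout, $3\le k<d<n$, $s=d-k+1$, $K=\F_q$ and $F=\F_{q^\ell}$.
We write $[n]=\{1,\ldots,n\}$ and $x_+=\max\{x,0\}$, and $v_\rho$
denotes the exponent of a prime $\rho$. The RS code on an $n$-set
$A\subset F$ consists of the vectors $(f(x))_{x\in A}$ with
$f\in F[X]$ and $\deg f<k$. A \emph{repair instance} is a pair $(c,H)$
with $c\in A$, $H\subseteq A\setminus\{c\}$ and $|H|=d$. It is
\emph{optimal} if $f(c)$ is determined by $K$-linear functions of the
individual symbols $f(x)$, $x\in H$, of total rank $d\ell/s$. The
degree $\ell$ is \emph{admissible} if some $A$ makes every instance
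optimal. Thus $L_q(n,k,d)$ is the least admissible degree.

For $X\subseteq F\cup\{\infty\}$ with $|X|\ge3$, let $T(X)$ be the
field generated over $K$ by the cross ratios of $X$, and put
$t_X=[T(X):K]$. Projectivities do not change $T(X)$. If
$0,1,\infty\in X$, then $T(X)$ is generated by the finite points of $X$
\cite[Sec.~II]{Li}.

\begin{lemma}[{\cite[Sec.~IV]{Li}; see also \cite{FQXF}}]\label{lem:nec}
If $(c,H)$ is optimal, then $st_H\mid\ell$ and
$t_{H\cup\{c\}}\ge st_H$.
\end{lemma}

The next statement combines~\cite{GW} with the splitting-subspace
theorem of Aggarwal and Ram~\cite{AR}.

\begin{lemma}[{\cite[Sec.~III]{Li}}]\label{lem:suf}
Let $K\subseteq E\subseteq F$ be a field with $H\subseteq E$,
$s\mid[F:E]$ and $[E(c):E]\ge s$. Then $(c,H)$ is optimal.
\end{lemma}

\subsection{Divisor Metrics}

A \emph{divisor metric} on $[n]$ is a symmetric function
$\delta:[n]^2\to\mathbb Z_{>0}$ such that, for all $h,i,j$,
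\[
 \delta(i,i)=1,\qquad
 \delta(i,j)\mid\lcm\bigl(\delta(i,h),\delta(h,j)\bigr).
\]
Equivalently, for each prime power $P$, the condition
$P\nmid\delta(i,j)$ defines an equivalence relation. We call its
classes \emph{$P$-classes}. Put $\delta(X)=\lcm_{i,j\in X}\delta(i,j)$,
so that $P\nmid\delta(X)$ exactly when $X$ lies in one $P$-class.
The metric is \emph{$(d,s)$-feasible} if
\[
 \delta(H\cup\{c\})\ge s\,\delta(H)
 \qquad(c\notin H,\ |H|=d).
\]
Let $\Gamma_s(n,d)$ be the least value of $\delta([n])$ over feasible
metrics. It is nondecreasing in $n$.

\begin{lemma}\label{lem:interlace}
$\Delta_s(n-1,d-1)\le\Gamma_s(n,d)\le\Delta_s(n,d)$.
\end{lemma}

\begin{proof}
A feasible tuple gives the feasible metric
$\delta(i,j)=\lcm(a_i,a_j)$ for $i\ne j$. Given a feasible metric, put
$a_i=\delta(i,n)$ for $i<n$. Then
$\lcm_{j\in J}a_j=\delta(J\cup\{n\})$ for $J\subseteq[n-1]$, so this
tuple is $(d-1,s)$-feasible.
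\end{proof}

\subsection{Fractional Covers}

A \emph{fractional cover} of a hypergraph gives the edges nonnegative
weights, with total at least $1$ at each vertex. We use Kahn's
fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[\cite{Kahn}; see also \cite{KK}]\label{thm:kahn}
For all $M$ and $\eps>0$ there is $\eta>0$ with the following
property. Suppose that a hypergraph with edges of size at most $M$ has
a fractional cover of total weight $\tau$, in which the edges through
any two distinct vertices have total weight at most $\eta$. Then at
most $(1+\eps)\tau$ edges suffice to cover its vertices.
\end{theorem}

\section{RS Codes from Divisor Metrics}\label{sec:exist}

The constructions in~\cite{Li,FQXF} prescribe the degrees of the
evaluation points. In this section we control the degrees of their
differences.

\begin{proposition}\label{prop:exist}
Let $\delta$ be a $(d,s)$-feasible divisor metric on $[n]$. If
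$q\ge n/d$, then every multiple $\ell$ of $s\delta([n])$ is
admissible.
\end{proposition}

\begin{proof}
Let $P$ run over the prime powers dividing $\delta([n])$, and choose
$\beta_P\in F$ of degree $P$ over $K$. For $c_P\in K$, the degree of
$\sum_Pc_P\beta_P$ is the least common multiple of those $P$ with
$c_P\ne0$. Indeed, if $P$ is the largest such power of a given prime,
then all other terms lie in a field whose degree is not divisible
by~$P$.

For each $P$, give the $P$-classes of size at least $d$ distinct labels
in $K$, and give all smaller classes one further common label. This
takes at most $\lceil n/d\rceil\le q$ labels. Let $\lambda_P(i)$ be the
label of the class of $i$, and set
\[
 x_i=\sum_P\lambda_P(i)\beta_P\qquad(i\in[n]).
\]

Fix a $d$-set $H\subset[n]$, an index $c\notin H$ and an index
$h\in H$. Let $E$ have degree $\delta(H)$ over $K$; then
$s\mid[F:E]$. If $i\in H$ and $\lambda_P(i)\ne\lambda_P(h)$, then
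$P\mid\delta(H)$. Hence $x_i-x_h\in E$.

Suppose that $P$ divides $\delta(H\cup\{c\})$ but not $\delta(H)$.
Then $H$ lies in a $P$-class that has size at least $d$ and misses $c$.
So $\lambda_P(c)\ne\lambda_P(h)$, and $P$ divides the degree of
$x_c-x_h$. It follows that
\[
 [E(x_c-x_h):E]\ge\delta(H\cup\{c\})/\delta(H)\ge s .
\]
In particular the points $x_i$ are distinct. Translating the
evaluation set by $-x_h$ does not change the code, so
Lemma~\ref{lem:suf} shows that the instance is optimal.
\end{proof}

\section{Field Constraints and the Exact Formula}\label{sec:exact}

This section extracts a divisor metric from a code. The lower bounds
in~\cite{Li,FQXF} use the fact that $T(X\cup X')=T(X)T(X')$ when $X$
and $X'$ share three points. We show that, under optimal repair, one
common point is enough, apart from at most one exceptional point when
$s=2$.

\subsection{Sets with One Common Point}

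Let $A$ make every repair instance optimal. Call $x\in A$
\emph{exceptional} if $[T(S\cup\{x\}):T(S)]\le2$ for some
$S\subseteq A\setminus\{x\}$ with $3\le|S|\le6$.

\begin{lemma}\label{lem:glue}
Let $K\subseteq E\subseteq F$ be a field. Suppose that
$X,X'\subseteq A$ have at least four points each and that
$T(X),T(X')\subseteq E$. If $X\cap X'$ contains a point $x$ that is not
exceptional, then $T(X\cup X')\subseteq E$.
\end{lemma}

\begin{proof}
Choose triples $Y\subseteq X\setminus\{x\}$ and
$Y'\subseteq X'\setminus\{x\}$, and put $S=Y\cup Y'$. After a
projectivity, $Y=\{0,1,\infty\}$. The map $\sigma(u)=u^{|E|}$, with
$\sigma(\infty)=\infty$, then fixes every point of $X$.

Let $g$ be the projectivity that agrees with $\sigma$ on $Y'$. Both
$Y'$ and $\sigma(Y')$ lie in $T(S)\cup\{\infty\}$, so $g$ can be
written with coefficients in $T(S)$. Since $\sigma$ fixes the cross
ratios of $X'$, it agrees with $g$ on all of $X'$. In particular
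$g(x)=x$.

If $g$ were not the identity, this would be a nontrivial equation of
degree at most two for $x$ over $T(S)$, and $x$ would be exceptional.
Hence $\sigma$ fixes $X'$ pointwise, and
$X\cup X'\subseteq E\cup\{\infty\}$.
\end{proof}

\begin{lemma}\label{lem:exceptional}
If $s\ge3$ and $d\ge6$, no point is exceptional. If $s=2$ and $d\ge7$,
at most one point is exceptional.
\end{lemma}

\begin{proof}
Let $x$ be exceptional with witness $S$, normalized so that
$0,1,\infty\in S$. For every $d$-set $H$ with
$S\subseteq H\subseteq A\setminus\{x\}$, Lemma~\ref{lem:nec} gives
\[
 s\le[T(H)(x):T(H)]\le[T(S)(x):T(S)]\le2 .
\]
This proves the first claim. If $s=2$, it shows that $x$ is quadratic
over $T(S)$ and that $[T(H):T(S)]$ is odd. For $d\ge7$ these sets $H$
cover $A\setminus\{x\}$. Thus $T(A\setminus\{x\})$ has odd degree over
$T(S)$, and it is the unique subfield of index two in $T(A)$. For a
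second exceptional point $x'$ we would have
$T(A\setminus\{x'\})=T(A\setminus\{x\})$. This is impossible, since
these two fields together generate $T(A)$.
\end{proof}

\subsection{The Formula}

\begin{theorem}\label{thm:exact}
Put $e=\lceil\log_q(n/d)\rceil$. If $s\ge3$ and $d\ge6$, then
\begin{equation}\label{eq:exact}
 s\Gamma_s(n,d)\le L_q(n,k,d)\le e\,s\Gamma_s(n,d).
\end{equation}
If also $q\ge n/d$, then $L_q(n,k,d)=s\Gamma_s(n,d)$, and $\ell$ is
admissible if and only if $s\delta([n])\mid\ell$ for some
$(d,s)$-feasible divisor metric $\delta$.

If $s=2$, $d\ge7$ and $n\ge d+2$, then \eqref{eq:exact} holds with
$\Gamma_2(n-1,d)$ on the left.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:exist} over the base field $\F_{q^e}$.
Optimal repair over that field is also optimal repair over $\F_q$,
which gives the upper bound. The same proposition gives sufficiency in
the criterion.

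Conversely, let $A\subset\F_{q^\ell}$ make every instance optimal, and
let $A'$ be the set of its nonexceptional points. Put $\delta(x,x)=1$
and, for distinct $x,y\in A'$,
\[
 \delta(x,y)=\gcd\{t_H:\{x,y\}\subseteq H\subseteq A',\ |H|=d\}.
\]
By Lemma~\ref{lem:nec}, $s\delta(A')\mid\ell$.

Fix a prime power $P$. Call $X\subseteq A'$ \emph{flat} if $|X|\ge d$
and $P\nmid t_X$. Apply Lemma~\ref{lem:glue} with $E$ the largest
intermediate field whose degree over $K$ is not divisible by $P$. It
shows that two intersecting flat sets have a flat union, so the maximal
flat sets are disjoint. For $x\ne y$, we have $P\nmid\delta(x,y)$
exactly when $x$ and $y$ lie in a common flat set. Hence $\delta$ is a
divisor metric, and its $P$-classes are the maximal flat sets and the
remaining single points.

For $|X|\ge d$ it follows that $P\nmid\delta(X)$ if and only if
$P\nmid t_X$. As $P$ was arbitrary, $\delta(X)=t_X$. So $\delta$ is
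feasible by Lemma~\ref{lem:nec}. Finally, Lemma~\ref{lem:exceptional}
gives $|A'|=n$ if $s\ge3$, and $|A'|\ge n-1$ if $s=2$.
\end{proof}

\subsection{Degrees That No Tuple Explains}

Metrics cannot be replaced by tuples in the criterion of
Theorem~\ref{thm:exact}. The second half of the following proof is a
case of Dushnik's argument on systems of linear orders~\cite{Dushnik}.

\begin{proposition}\label{prop:example}
For $n=2d+1$ and $q\ge3$, there is an admissible degree $sb$ such that
no $(d,s)$-feasible $n$-tuple consists of divisors of $b$.
\end{proposition}

\begin{proof}
Partition $[n]$ into $\{u,u',y\}$ and two sets $X,X'$ of size $d-1$.
Choose distinct primes $\rho_x\ge s$ for $x\in X\cup X'\cup\{y\}$.
For $x\in X$, give $x,u,u'$ the heights $3,2,1$ and all other indices
height $0$. For $i\ne j$, let $v_{\rho_x}(\delta(i,j))$ be the larger of
the heights of $i$ and $j$. For $x\in X'$ do the same with $u,u'$
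exchanged. Let $v_{\rho_y}(\delta(i,j))$ be $2$ if $y\in\{i,j\}$, be $0$
if $\{i,j\}$ lies in $X\cup\{u'\}$ or in $X'\cup\{u\}$, and be $1$
otherwise. This defines a divisor metric.

Adding a target $x\in X\cup X'\cup\{y\}$ to any helper set raises the
exponent of $\rho_x$. Consider the target $u$; the case of $u'$ is
symmetric. If some $x\in X$ is not in $H$, the exponent of $\rho_x$
rises. Otherwise $H=X\cup\{h\}$. If $h=u'$, the exponent of $\rho_y$
rises. If $h\ne u'$, that of $\rho_x$ rises for
$x\in X'\setminus\{h\}$. So $\delta$ is feasible, and
Proposition~\ref{prop:exist} applies with $b=\delta([n])$.

Now let $a_1,\ldots,a_n$ divide $b$. For each of the $2d-1$ primes
dividing $b$, mark an index at which its exponent is largest. Two
indices $i,j$ stay unmarked. Order them so that
$v_\rho(a_i)>v_\rho(a_j)$ for at most $d-1$ primes $\rho$. Then $a_i$
divides the least common multiple of $a_j$ and at most $d-1$ marked
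entries, so the tuple is not feasible.
\end{proof}

\section{A Johnson-Type Bound for Cover-Free Families}\label{sec:cff}

\begin{theorem}\label{thm:cff}
Consider a sequence of $d$-cover-free families with $n$ members on $m$
points, where $d\to\infty$ and $n/d^2\to\nu\in(0,\infty)$. Then
$\liminf m/d^2\ge\Phi(\nu)$.
\end{theorem}

The proof has four steps. We first shrink the members so that each
splits into small clusters, each cluster lying in another member.
Linear programming duality then gives prices under which a member costs
about $d$, while its intersection with almost any other member costs at
most $1$. We turn the prices into weights on points, and finish with a
weighted count of pairs in the manner of Johnson~\cite{Johnson}.

Until the final proof, assume that $m\le4d^2$ and that no point belongs
to exactly one of the members $B_1,\ldots,B_n\subseteq[m]$. A
\emph{piece} of $B_i$ is a subset of $B_i\cap B_j$ for some $j\ne i$.
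For $S\subseteq B_i$, let $\kappa_i(S)$ be the least number of pieces
of $B_i$ covering $S$. Then $\kappa_i(B_i)>d$, and deleting a point or
a piece from $S$ lowers $\kappa_i(S)$ by at most one.

Fix $0<\eps<1/20$. Choose constants in the following order: $M$ large
in terms of $\eps$ and $\nu$; $\Lambda=8M^5/\eps^2$; $\theta>0$ small;
and $D$ large. Finally let $d$ be large.

\subsection{Clusters}

\begin{lemma}\label{lem:clean}
There are a set $\mathcal I$ of at least $(1-\eps)n$ indices, sets
$W_i\subseteq B_i$ for $i\in\mathcal I$, and a graph $G$ on $[m]$ of
maximum degree at most $D$, such that:
\begin{enumerate}
\item[(a)] $\kappa_i(W_i)\ge(1-\eps)d$, $|W_i|\le Md$, and
$|W_i\cap W_j|\le M$ for $i\ne j$;
\item[(b)] two distinct nonadjacent points lie together in at most
$\theta d$ of the sets $W_i$;
\item[(c)] every component of $G[W_i]$ is a piece of $B_i$ with at most
$M$ points.
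\end{enumerate}
\end{lemma}

\begin{proof}
Start with $W_i=B_i$ for all $i$. Let $u$ be the current average of
$|W_i|$, let $h=\max_{i\ne j}|W_i\cap W_j|$, and let $\deg x$ count the
sets containing $x$. We may assume $M\ge m/n$, so that
\begin{equation}\label{eq:degrees}
 \frac{n^2u^2}{m}\le\sum_x(\deg x)^2\le nm+n^2h
 \le2n^2\max\{h,M\}.
\end{equation}
While $h>M$, delete a largest intersection from one of its two sets.
Such a step lowers $u$ by $h/n$. By \eqref{eq:degrees}, it raises $1/u$
by at least $1/(2mn)$. So at most $n\sqrt{2m/M}+1$ steps begin with
$u>\sqrt{2Mm}$, and at most $n\sqrt{2m/M}$ steps follow. At the end,
$h\le M$ and $u\le\sqrt{8M}\,d$.

Now join two points in $G$ if they lie together in more than
$\theta d$ sets. Counting pairs of points in pairs of sets shows that
$G$ has $O(M^2n^2/(\theta d)^2)$ edges. Hence $O(d^2/D)$ points have
more than $D$ neighbors, with an implied constant independent of $D$.
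Delete these points from all sets, and delete their edges from $G$. By
\eqref{eq:degrees} and Cauchy--Schwarz, this removes $O(nd/\sqrt D)$
incidences.

The graph now has $O_{M,D}(m)$ connected sets of at most $M+1$ points.
Simultaneously for all such sets that lie in exactly one $W_i$, delete
the set from that $W_i$. This removes $o(nd)$ incidences. A surviving
connected subset of $W_i$ with at most $M+1$ points lay in a second set
before this step. It is therefore a piece and has at most $M$ points.
This proves (c).

On average, $\kappa_i(W_i)$ has fallen by at most $\eps^2d/2$. By
Markov's inequality, (a) fails for at most
$(\eps/2+\sqrt{8/M})n\le\eps n$ indices, which we discard.
\end{proof}

We call the components of $G[W_i]$ the \emph{clusters} of $W_i$. An
\emph{atom} is a nonempty subset of a cluster.

\subsection{Prices}

Theorem~\ref{thm:kahn} cannot be applied to the points of $W_i$,
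because points of one cluster may occur together too often. We apply it
to randomly chosen atoms instead. Making a local random choice before
applying the theorem is an idea of Kahn and Kayll~\cite{KK}.

\begin{lemma}\label{lem:price}
Let $i\in\mathcal I$ and $W=W_i$. There is a monotone subadditive
function $w$ on the subsets of $W$, with $w(\varnothing)=0$, such that:
\begin{enumerate}
\item[(a)] $w(C)<1$ for each cluster $C$, and $w(S)=\sum_Cw(S\cap C)$;
\item[(b)] $w(W)\ge(1-4\eps)d$;
\item[(c)] $w(W\cap W_j)>1$ for at most $Md^2/(\eps\Lambda)$ indices
$j\in\mathcal I\setminus\{i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in\mathcal I\setminus\{i\}$, let $e_j$ be the set of nonempty
intersections of $W_j$ with clusters of $W$. It consists of at most $M$
atoms, all from different clusters. Consider the following linear
program. For each cluster, choose a probability distribution on its
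covers by atoms, and let $r_a$ be the probability that the atom $a$ is
used. Choose also $\phi_a\ge0$ and $0\le\phi_j\le\Lambda/d$ such that
\begin{equation}\label{eq:lp}
 \phi_a+\mu_a\ge r_a,\qquad\text{where }\mu_a=\sum_{j:\,a\in e_j}\phi_j .
\end{equation}
Let $\tau$ be the minimum of $\sum_a\phi_a+\sum_j\phi_j$. Covering each
cluster by itself shows that $\tau\le Md$. We first prove that
$\tau\ge(1-3\eps)d$.

Take an optimal solution and sample a cover of each cluster
independently. Call the sampled atoms \emph{active}. Call an atom
\emph{rare} if $r_a<r:=\eps/(2^{M+1}M)$. There are at most $2^MMd$
atoms, so the expected number of rare active atoms is at most
$\eps d/2$. Let $e_j'$ be $e_j$ without its rare atoms. For a nonrare
atom put $Y_a=\mathbf 1\{a\text{ active}\}/r_a$, and give $e_j'$ the
random weight $\phi_j\prod_{a\in e_j'}Y_a$. This weight has mean
$\phi_j$, and it vanishes unless all atoms of $e_j'$ are active.
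Points of different clusters are nonadjacent. So, by
Lemma~\ref{lem:clean}(b), the sets $e_j'$ through two given atoms have
total weight at most $\Lambda\theta r^{-M}$.

The total weight at a nonrare active atom $a$ is $X_a/r_a$, where
\[
 X_a=\sum_{j:\,a\in e_j'}\phi_j\prod_{a'\in e_j'\setminus\{a\}}Y_{a'}.
\]
The variable $X_a$ has mean $\mu_a$ and is independent of $Y_a$. Its
terms $j,j'$ are independent unless $W_j$ and $W_{j'}$ meet a common
cluster other than that of $a$. For a given $j$, this happens for at
most $M^2\theta d$ indices $j'$. Hence
$\Var X_a\le\mu_aM^2\Lambda\theta r^{-2M}$.

Add the edge $\{a\}$ with weight $(1-X_a/r_a)_+$ whenever $a$ is
nonrare and active. We now have a fractional cover of these atoms. By
\eqref{eq:lp}, the expected weight added at $a$ is
\[
 \E(r_a-X_a)_+\le\phi_a+\sqrt{\Var X_a}.
\]
Since $\sum_a\mu_a\le M\tau\le M^2d$, the square roots sum to at most
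$\eps d/2$ when $\theta$ is small. So, for some outcome, the total
weight plus the number of rare active atoms is at most $\tau+\eps d$.

The active atoms cover $W$. Every atom is a piece by
Lemma~\ref{lem:clean}(c), and so is the union of the atoms in any
$e_j'$. For small $\theta$, Theorem~\ref{thm:kahn} therefore gives
$\kappa_i(W)\le(1+\eps)(\tau+\eps d)$. This implies
$\tau\ge(1-3\eps)d$.

Now take optimal dual multipliers $c_a\ge0$ for \eqref{eq:lp}, and let
$w_0(S)$ be the least total multiplier of a set of atoms covering $S$.
Minimizing the Lagrangian over $\phi_a$ forces $c_a\le1$. Minimizing it
over the distributions and the $\phi_j$ gives
\[
 \tau=w_0(W)-\frac\Lambda d\sum_j\Bigl(\sum_{a\in e_j}c_a-1\Bigr)_+
 \le w_0(W)-\frac\Lambda d\sum_j\bigl(w_0(W\cap W_j)-1\bigr)_+ .
\]
Thus $w_0(W)\ge(1-3\eps)d$. As $w_0(W)\le Md$, at most
$Md^2/(\eps\Lambda)$ indices have $w_0(W\cap W_j)>1+\eps$. The function
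$w=w_0/(1+\eps)$ has all the stated properties.
\end{proof}

\subsection{From Prices to Weights}

The function $w$ need not be additive inside a cluster. The next lemma
shows that this causes no loss, because each cluster costs less
than~$1$.

\begin{lemma}\label{lem:weights}
For $w$ as in Lemma~\ref{lem:price}, there are numbers
$0\le\gamma_x\le\xi_x\le1$, $x\in W$, with
\begin{equation}\label{eq:weights}
 \sum_x\xi_x\ge w(W),\qquad
 \sum_x\sqrt{\xi_x^2-\tfrac34\gamma_x^2}\ge\sum_x\xi_x^2,
\end{equation}
and with the following property. Whenever $S\subseteq W$ and
$w(S)\le1$, there are $\alpha_{xy}\ge0$, indexed by the ordered pairs of
points of $S$ in different clusters, such that
\begin{equation}\label{eq:alpha}
 \sum_y\alpha_{xy}\le\tfrac14,\qquad
 \xi_x^2\xi_y^2\le\gamma_x\gamma_y\sqrt{\alpha_{xy}\alpha_{yx}} .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: preliminary weights.} Write $w_x=w(\{x\})$. For a
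cluster $C$ put $\sigma=\sum_{x\in C}w_x-w(C)\ge0$. For $x\in C$
define
\[
 \xi_x=\frac{w_x}{1+\sigma},\quad
 p_x=\frac{1-w_x}{1+\sigma},\quad
 \gamma_x=2\xi_x\sqrt{p_x(1-p_x)},\quad
 f_x=\frac{w_x}{2\sqrt{(1-w_x)(w_x+\sigma)}},
\]
with $f_x=0$ if $w_x=0$. Then $\gamma_x\le\xi_x$ and
$\xi_x^2=\gamma_xf_x$. Since $w(C)<1$,
\[
 \sum_{x\in C}\xi_x=\frac{w(C)+\sigma}{1+\sigma}\ge w(C).
\]
Let $a\subseteq C$ and $u=w(a)$. Subadditivity gives
$w(C)\le u+\sum_{x\in C\setminus a}w_x$, that is,
$\sum_{x\in a}w_x\le u+\sigma$. Also $w_x\le u$ on $a$, and
$v/((1-v)(v+\sigma))$ increases with $v\in(0,1)$. Therefore
\begin{equation}\label{eq:atom}
 \sum_{x\in a}f_x^2\le\frac{u}{4(1-u)} .
\end{equation}
Given $S$, let $u_x=w(S\cap C)$ for the cluster $C$ of $x$, and put
$\alpha_{xy}=f_y^2(1-u_y)/(1-u_x)$. Then
$\sqrt{\alpha_{xy}\alpha_{yx}}=f_xf_y$, and \eqref{eq:atom} gives
\[
 \sum_y\alpha_{xy}\le\frac{w(S)-u_x}{4(1-u_x)}\le\frac14 .
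\]
All requirements now hold except possibly the second inequality in
\eqref{eq:weights}.

\smallskip\noindent
\emph{Step 2: two estimates.} Let $\chi(p)=\sqrt{1-3p(1-p)}$, so that
$\sqrt{\xi_x^2-\frac34\gamma_x^2}=\xi_x\chi(p_x)$. For
$0\le b\le\frac12$, write $a=1-b$ and $e=1-2b$, and define
\[
 R(b)=\min\Bigl\{ae,\ \frac{(1+a)e}{4a}\Bigr\}.
\]
The two terms equal $a(2a-1)$ and $(2a+1-1/a)/4$. Thus $R$ is
continuous and decreasing, with $R(\frac12)=0$. We claim that
\begin{align}
 \chi(p_x)-\xi_x&\ge R(b)&&\text{if }w_x=b,\label{eq:light}\\
 \xi_x\bigl(\xi_x-\chi(p_x)\bigr)&\le bR(b)&&\text{if }w_x=1-b.
 \label{eq:heavy}
\end{align}

For \eqref{eq:light}, put $\lambda=b/a$, so that $\xi_x=\lambda p_x$ and
$p_x\le a$. Squaring shows that $\chi(p)\ge1-2p(1-p)$. It thus suffices
to bound $\psi(p)=1-(2+\lambda)p+2p^2$ for $p\le a$. This quadratic has
its minimum at $(2+\lambda)/4$. If that point is at least $a$, then
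$\psi(p)\ge\psi(a)=ae$. Otherwise $\lambda<2e$, and
\[
 \psi(p)\ge\frac{1-\lambda}2-\frac{\lambda^2}8
 \ge\frac e{2a}-\frac{be}{4a}=\frac{(1+a)e}{4a}.
\]

For \eqref{eq:heavy}, note that $\xi_x\le a$, that $p_x\le b$, and that
$\chi$ decreases on $[0,\frac12]$. As $a^2-\chi(b)^2=be\ge0$, the left
side is at most $abe/(a+\chi(b))$. From $\chi\ge\frac12$ we get
$a+\chi(b)\ge1$. From $\chi(b)\ge1-\frac32b$ we get
\[
 a+\chi(b)\ge\frac{5a-1}2\ge\frac{4a^2}{1+a},
\]
where the last step is $(3a-1)(1-a)\ge0$. These two bounds prove
\eqref{eq:heavy}.

\smallskip\noindent
\emph{Step 3: a threshold.} Choose $t_0\in[0,\frac12]$ maximizing
\[
 g(t)=\sum_{x:\,1-w_x<t}(1-w_x)-\sum_{x:\,w_x<t}\xi_x .
\]
Reset $(\xi_x,\gamma_x)$ to $(0,0)$ if $w_x<t_0$, and to $(1,0)$ if
$w_x>1-t_0$. This raises $\sum_x\xi_x$ by at least $g(t_0)\ge g(0)=0$.
It also preserves \eqref{eq:alpha}. Indeed, points $x,y\in S$ in
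different clusters satisfy $w_x+w_y\le1$, so if one is reset to
$(1,0)$, the other is reset to $(0,0)$.

The reset points contribute equally to both sides of the second
inequality in \eqref{eq:weights}. For $t_0\le t\le\frac12$, the choice
of $t_0$ gives
\[
 \sum_{t_0\le1-w_x<t}(1-w_x)\le\sum_{t_0\le w_x<t}\xi_x .
\]
Integrating against the nonnegative measure $-dR(t)$ yields
\[
 \sum_{t_0\le1-w_x<1/2}(1-w_x)R(1-w_x)
 \le\sum_{t_0\le w_x\le1/2}\xi_xR(w_x).
\]
By \eqref{eq:light} and \eqref{eq:heavy}, the sum of
$\xi_x(\chi(p_x)-\xi_x)$ over the unchanged points is nonnegative. This
completes the proof.
\end{proof}

\subsection{Completion of the Count}

\begin{proof}[Proof of Theorem~\ref{thm:cff}]
Since $\Phi<4$, we may pass to a subsequence with $m/d^2\to c<4$.
Assume first that no point belongs to exactly one member. For
$i\in\mathcal I$, take $w_i,\xi_i,\gamma_i$ from
Lemmas~\ref{lem:price} and~\ref{lem:weights}, and extend
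$\xi_i,\gamma_i$ by zero to $[m]$. Put $n'=|\mathcal I|$ and
$N_i=\sum_x\xi_i(x)^2$. Cauchy--Schwarz gives $N_i\ge d/(2M)$. Define
\[
 U_x=\sum_i\frac{\xi_i(x)}{N_i},\qquad
 V_x=\sum_i\frac{\gamma_i(x)}{N_i},\qquad
 Z_{xy}=\sum_i\frac{\xi_i(x)\xi_i(y)}{N_i}.
\]
Call $(x,y)$ \emph{far} if the distance between $x$ and $y$ in $G$
exceeds $M$. Such points never share a cluster. We estimate
$\Sigma=\sum_{(x,y)\text{ far}}Z_{xy}^2$ in two ways.

Each $x$ is far from all but boundedly many points, so the sum of
$Z_{xy}$ over the points $y$ far from $x$ is at least
$(1-5\eps)dU_x$. With $c_\eps=m/((1-5\eps)d)^2$, Cauchy--Schwarz gives
\begin{equation}\label{eq:below}
 \Sigma\ge\frac1{c_\eps}\sum_xU_x^2 .
\end{equation}

For the upper bound, expand $\Sigma$ as a sum over ordered pairs
$(i,j)$. Those with $i=j$ contribute at most $n'$. For $i\ne j$ let
$S=W_i\cap W_j$. At most $2n'Md^2/(\eps\Lambda)$ pairs have $w_i(S)>1$
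or $w_j(S)>1$. Each contributes at most $4M^4/d^2$, so together they
contribute at most $\eps n'$.

For any other pair, take $\alpha$ and $\alpha'$ from \eqref{eq:alpha}
for $i$ and $j$. Put $\beta_{xy}=(\alpha_{xy}\alpha'_{xy})^{1/2}$ and
$z_x=\gamma_i(x)\gamma_j(x)$. For far $x,y\in S$,
\[
 \xi_i(x)\xi_i(y)\xi_j(x)\xi_j(y)
 \le\sqrt{z_x\beta_{xy}\,z_y\beta_{yx}}
 \le\tfrac12(z_x\beta_{xy}+z_y\beta_{yx}).
\]
By Cauchy--Schwarz, $\sum_y\beta_{xy}\le\frac14$. The pair $(i,j)$
therefore contributes at most $\sum_xz_x/(4N_iN_j)$. Altogether,
$\Sigma\le(1+\eps)n'+\frac14\sum_xV_x^2$. With \eqref{eq:below}, this
gives
\begin{equation}\label{eq:combined}
 \sum_x\Bigl(U_x^2-\frac{c_\eps}4V_x^2\Bigr)\le(1+\eps)c_\eps n'.
\end{equation}

We may assume $c_\eps<4$. Each summand is at least
$\min\{1,4-c_\eps\}(U_x^2-\frac34V_x^2)$. This is clear for
$c_\eps\le3$, and otherwise the difference is
$(c_\eps-3)(U_x^2-V_x^2)\ge0$. The function $\sqrt{u^2-\frac34v^2}$ is
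concave and homogeneous on $0\le v\le u$, hence superadditive. So
\eqref{eq:weights} gives
\[
 \sum_x\sqrt{U_x^2-\tfrac34V_x^2}\ge n',
 \qquad\text{and hence}\qquad
 \sum_x\bigl(U_x^2-\tfrac34V_x^2\bigr)\ge\frac{n'^2}m .
\]
Now \eqref{eq:combined} yields
$n'\min\{1,4-c_\eps\}\le(1+\eps)c_\eps m$. Letting $d\to\infty$ and
then $\eps\to0$, we obtain
\begin{equation}\label{eq:johnson}
 \nu\min\{1,4-c\}\le c^2 .
\end{equation}
The third term in \eqref{eq:Phi} is the positive root of
$c^2=\nu(4-c)$. Hence $c\ge\Phi(\nu)$.

In general, while some point belongs to exactly one member, delete the
point and the member. Along a subsequence, $(\nu'+o(1))d^2$ members
remain for some $0\le\nu'\le\nu$. The case already proved, which is not
needed if $\nu'=0$, gives $c\ge\nu-\nu'+\Phi(\nu')$. This is at least
$\Phi(\nu)$ because $\Phi$ is $1$-Lipschitz.
\end{proof}

\section{Growth beyond the Transition}\label{sec:growth}

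This section transfers Theorem~\ref{thm:cff} to extension degrees.
The obstacle is that high powers of small primes are cheap. We remove
their effect by fixing a few randomly chosen helpers, a device taken
from \cite[Sec.~V]{Li}.

\begin{theorem}\label{thm:growth}
As $d\to\infty$, uniformly in $q$, $k$ and $n$,
\begin{align}
 \log L_q(n,k,d)&\ge\bigl(2\Phi(n/d^2)-o(1)\bigr)d^2\log d
 &&(n\ge d^2),\label{eq:lower}\\
 \log\bigl(s\Delta_s(n,d)\bigr)
 &\le\bigl(2\min\{\sqrt n/d,4\}+o(1)\bigr)d^2\log d
 &&(d^2\le n\le8d^3).\label{eq:upper}
\end{align}
Consequently $\log L_q(n,k,d)$ and $\log(s\Delta_s(n,d))$ both equal
\[
 \begin{cases}
 (2+o(1))\,d\sqrt n\,\log d&\text{if }d^2\le n\le9d^2,\\
 (8+o(1))\,d^2\log d&\text{if }n/d^2\to\infty\text{ and }n\le8d^3.
 \end{cases}
\]
For all $d^2\le n\le8d^3$, the two bounds differ by a factor of at most
$(1+\sqrt2)/2+o(1)$.
\end{theorem}

\begin{proof}
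\emph{Lower bound.} By Theorem~\ref{thm:exact} and
Lemma~\ref{lem:interlace}, $L_q\ge\Delta_s(n-2,d-1)$. The function
$\Phi$ is continuous, increasing and bounded. Passing to subsequences
and subtuples, it thus suffices to prove the following for fixed
$\nu\ge1$. If a $(d-1,s)$-feasible tuple $(a_i)$ has
$N=(\nu+o(1))d^2$ entries and least common multiple $t$, then
$\log t\ge(2\Phi(\nu)-o(1))d^2\log d$.

Put $z=d^2/\log^3d$ and $h=\lceil d/\log d\rceil$. Given an $h$-set $J$
of indices and $i\notin J$, call a prime $\rho\le z$ \emph{open at $i$}
if $v_\rho(a_i)>v_\rho(a_j)$ for all $j\in J$. Among any $h+1$ indices,
at most one is a strict maximizer of $v_\rho$. So, for some $J$, the
average number of primes open at an index is at most
$z/(h+1)\le d/\log^2d$.

Discard $J$, and discard the at most $N/\log d$ indices with more than
$h$ open primes. Discard also the at most $z$ indices that are the
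unique maximizer of some $v_\rho$, $\rho\le z$, in the whole tuple.
There remain $(\nu+o(1))d^2$ indices. For each of them, the part of
$a_i$ composed of primes at most $z$ divides the least common multiple
of at most $2h$ other entries of the tuple: those in $J$, and one for
each open prime.

No $a_i$ divides the least common multiple of $d-1$ other entries.
Hence, over the remaining indices, the sets
\[
 B_i=\{\rho^j:\rho>z\text{ prime},\ 1\le j\le v_\rho(a_i)\}
\]
form a $(d-1-2h)$-cover-free family. If their union has $m$ elements,
then $t\ge z^m$. Theorem~\ref{thm:cff} gives
$m\ge(\Phi(\nu)-o(1))d^2$, and $\log z=(2-o(1))\log d$. This proves
\eqref{eq:lower}.

\smallskip\noindent
\emph{Upper bound.} We use the families of~\cite{KS}, as in
\cite[Sec.~VI]{Li}. Let $r\ge dv+1$ be prime. Take the graphs, over
$dv+1$ fixed arguments, of the polynomials of degree at most $v$ over
$\F_r$. Two graphs share at most $v$ points, so these $r^{v+1}$ sets
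form a $d$-cover-free family on $m=(dv+1)r$ points. Attach to the
points the first $m$ primes that are at least $s$, and to each member
the product of its primes. This tuple is feasible. For
$m=\Theta(d^2)$, the prime number theorem bounds the logarithm of its
least common multiple by $(2+o(1))m\log d$.

For $n\le16d^2$, take $v=1$ and the least prime
$r\ge\max\{\sqrt n,d+1\}$, so that $m=(1+o(1))d\sqrt n$. For
$16d^2<n\le8d^3$, take $v=2$ and the least prime $r>2d$, so that
$m=(4+o(1))d^2$. This proves \eqref{eq:upper}.

The two asymptotic formulas follow from \eqref{eq:known}. On
$[1,\infty)$, the ratio $\min\{\sqrt\nu,4\}/\Phi(\nu)$ is largest at
$\nu=16$, where it equals $(1+\sqrt2)/2$.
\end{proof}

\section{Conclusion}\label{sec:end}

Past the transition at $d^2$, the logarithm of the minimum extension
degree grows like $\sqrt n$ at least until $9d^2$. It levels off at
$(8+o(1))d^2\log d$ once $n/d^2$ is large, and stays there until
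$8d^3$. Its leading constant is not determined for fixed $n/d^2>9$.
There the obstacle is already present for ordinary packings. Sets of
size $2d+1$ with pairwise intersections at most two are $d$-cover-free,
and for them Johnson's bounds~\cite{Johnson} give $\nu(4-c)\le c^2$,
the same as \eqref{eq:johnson}. Raising $\Phi(\nu)$ for any $\nu>9$
would improve that classical estimate. Lengths above $8d^3$ also lack
a matching asymptotic bound.

Theorem~\ref{thm:exact} leaves a factor $\lceil\log_q(n/d)\rceil$ for
small fields and one coordinate for $s=2$, and it omits the smallest
values of $d$. In its exact range, the conjecture of~\cite{FQXF} is
equivalent to $\Gamma_s(n,d)=\Delta_s(n,d)$, a statement in which
fields no longer appear. Proposition~\ref{prop:example} shows that this
cannot be proved by replacing each metric with a tuple of divisors of
the same integer. A proof would have to use minimality of the degree.

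\end{document}
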